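\documentclass[12pt]{article}

\usepackage{a4}
\usepackage{parskip}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{theorem}
\usepackage{latexsym}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cA}{{\cal A}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Holomorphic Extension from Minimal\\ Trace Pseudoconcave CR Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M\subset\C^n$ be a smooth generic CR manifold. Trace pseudoconcavity of $M$
means that the positive eigenvalues of its Levi forms are bounded by some modulus of
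continuity $\omega$ of the negative ones. We prove that if $\int_0 dt/\omega(t)=\infty$,
then CR distributions extend holomorphically to a full neighborhood of a point $p$
if and only if $M$ is minimal at $p$. Neither finite kind nor constant rank is assumed,
and all essentially pseudoconcave manifolds are covered. The integral condition is
optimal: for every other modulus there is a counterexample. At points of finite kind a
H\"older modulus, with exponent depending on the kind, is enough. Trace pseudoconcavity
alone suffices up to kind $3$, but not in kind $4$.
\end{abstract}

\section{Introduction}

The purpose of this article is to determine how much concavity a minimal generic CR
manifold $M\subset\C^n$ needs in order that its local CR functions extend holomorphically
to a full neighborhood of a point. Minimality is necessary and sufficient for extension to
a wedge (\cite{Tu}, \cite{BR2}), and strict pseudoconcavity is sufficient for extension to
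a full neighborhood (\cite{BP}, \cite{NV}). Altomani, Hill, Nacinovich and Porten
\cite{AHNP1} obtained full extension for trace pseudoconcave manifolds of kind at most $3$
under a constant rank condition, and expected the same for every finite kind.

This expectation was confirmed by Nacinovich and Porten \cite{NP1}, who showed that full
extension is equivalent to CR hypoellipticity. Combined with the subelliptic estimates of
\cite{AHNP2}, their theorem gives extension for essentially pseudoconcave manifolds of
finite kind, and more generally under a bracket condition which we recall in Section 2.
These are the strongest earlier results known to us (see \cite{NP2} for manifolds with CR
singularities). They need finitely many brackets to span the tangent space, and they need
the concavity to be expressed by smooth linear relations among Levi forms. Here we remove
both requirements.

Let $M$ have CR dimension $m\geq1$ and codimension $d\geq1$. We write $HM=TM\cap JTM$,
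and $H^0M\subset T^*M$ for its annihilator. Smooth sections of $HM$ are called CR vector
fields. For $\xi\in H^0_pM$ the Levi form is the hermitian form
$\cL_\xi(X)=\xi([JX,X])$ on $H_pM$. Let $L_\xi$ be the self-adjoint endomorphism of
$H_pM$ which represents it in the euclidean metric, and put
\[
\lambda_\pm(\xi)=\max\{\pm\cL_\xi(X):X\in H_pM,\ |X|\leq1\}\geq0 .
\]
Let $G_{k,p}\subset T_pM$ be spanned by the brackets of length at most $k$ of CR vector
fields. The {\it kind} of $M$ at $p$ is the least $k$ with $G_{k,p}=T_pM$. The manifold $M$ is
{\it minimal} at $p$ if no submanifold $S\ni p$ of smaller dimension satisfies
$HM|_S\subset TS$. Finite kind implies minimality. We say that $M$ has the {\it extension
property} at $p$ if to each open neighborhood $U$ of $p$ in $M$ there corresponds an open
neighborhood $V$ of $p$ in $\C^n$ such that every CR distribution on $U$ agrees on
$M\cap V$ with a unique holomorphic function on $V$.

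Recall that $M$ is {\it trace pseudoconcave} at $p$ if each $\cL_\xi$, $\xi\in H^0_pM$, is
zero or indefinite. We make this notion quantitative. A {\it modulus} is a continuous,
concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and
$\omega(t)>0$ for $t>0$. We call $M$ {\it $\omega$-pseudoconcave} near $p_0$ if there is a
constant $C$ such that
\begin{equation}\label{conc}
\lambda_+(\xi)\leq C\,\omega(\lambda_-(\xi))
\end{equation}
for all $\xi\in H^0M$, $|\xi|\leq1$, over some neighborhood of $p_0$. This implies trace
pseudoconcavity near $p_0$. Conversely, trace pseudoconcavity near $p_0$ gives, by
compactness, inequalities $\lambda_+\leq\epsilon+C_\epsilon\lambda_-$ for all $\epsilon>0$,
and hence (\ref{conc}) with $\omega(t)=t+\inf_\epsilon(\epsilon+C_\epsilon t)$. So the
question is which moduli force extension. We say that $\omega$ is an {\it Osgood modulus} if
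\[
\int_0^1\frac{dt}{\omega(t)}=\infty ,
\]
as is the case when $\omega(t)=t$ or $\omega(t)=t\log(1/t)$ for small $t$.

Our main result is the following.

\begin{theorem}\label{main}
Let $M$ be a smooth generic CR manifold in $\C^n$ which is $\omega$-pseudoconcave near
$p_0$ for an Osgood modulus $\omega$. Then $M$ has the extension property at $p_0$ if and
only if $M$ is minimal at $p_0$.
\end{theorem}

Two familiar hypotheses give (\ref{conc}) with $\omega(t)=t$. The first is that $M$ is
trace pseudoconcave and $G_2$ has constant rank. Then $\lambda_+/\lambda_-$ is a continuous
function on the sphere bundle of $(G_2/HM)^*$. Thus in \cite[Theorem 1.1]{AHNP1} the bound
on the kind can be replaced by the necessary condition of minimality, and only the rank of
$G_2$ matters. The second is that all Levi forms are traceless for some hermitian metric on
$HM$. Together with minimality this is the essential pseudoconcavity of \cite{HN1}. Hence
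{\it every essentially pseudoconcave generic CR manifold has the extension property at each
point}, whether or not it is of finite kind.

At points of finite kind less concavity is needed.

\begin{theorem}\label{kind}
Let $M$ be a smooth generic CR manifold in $\C^n$, of kind at most $k$ at $p_0$. Then $M$
has the extension property at $p_0$ in each of the following cases:
\begin{itemize}
\item[{\bf (a)}] $k=3$, and $M$ is trace pseudoconcave at the single point $p_0$;
\item[{\bf (b)}] $k\geq4$, and $M$ is $t^\theta$-pseudoconcave near $p_0$ with
$\theta=1-3^{1-k}$.
\end{itemize}
\end{theorem}

Part {\bf (a)} is close to known higher order criteria (\cite{C}, \cite{BR1}). We include
it because it locates the exact range in which the constant rank condition of \cite{AHNP1}
can simply be dropped. Indeed we have:

\begin{theorem}\label{sharp}
{\bf (a)} If $\omega$ is not an Osgood modulus, there is a smooth hypersurface in $\C^3$
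which is $\omega$-pseudoconcave near a point $p_0$ and minimal at $p_0$, but does not have
the extension property at $p_0$.

{\bf (b)} For even $k\geq4$ the hypersurface $\im z_3=|z_1|^k(1-|z_2|^2)$ is of kind $k$ at
$0$ and $t^{1-2/k}$-pseudoconcave near $0$, but does not have the extension property at $0$.
\end{theorem}

So the Osgood moduli are exactly those for which Theorem \ref{main} holds, and trace
pseudoconcavity together with finite kind does not imply extension, even for algebraic
hypersurfaces. We do not know the best exponent in Theorem \ref{kind} {\bf (b)}, and we do
not obtain a geometric characterization of the extension property for arbitrary $M$.

The proofs use neither analytic discs nor subelliptic estimates. If extension fails, an FBI
transform produces a plurisubharmonic function which touches a certain smooth weight from
below, and we propagate the contact set by a Hopf lemma. The use of FBI weights and their
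plurisubharmonic minorants goes back to Sj\"ostrand (\cite{S1}, \cite{S2}; see also
\cite{BCT}). Propagation of singularities in the characteristic bundle was studied in
\cite{HT} and \cite{Tr}. The Hopf--Bony argument was applied to $|u|^2$, for $u$ a CR
function, by Hill and Nacinovich \cite{HN3}, and integral conditions of Osgood type are
familiar from the strong maximum principle for nonlinear equations \cite{V}.

Theorem \ref{main} is proved in Sections 2--4, as a consequence of a result which also
contains the bracket criterion of \cite{NP1}. Section 5 is devoted to Theorem \ref{kind}.
In Section 6 we record consequences for CR meromorphic functions. In Section 7 we prove
Theorem \ref{sharp} and give examples which the earlier theorems do not cover.

\section{Preliminaries}

The letters $C,c$ denote positive constants which may change from line to line. By
concavity, every modulus satisfies
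\begin{equation}\label{mod}
\omega(At)\leq A\,\omega(t)\quad(A\geq1),\qquad t\,\omega(1)\leq\omega(t)\quad(0\leq t\leq1).
\end{equation}
In particular (\ref{conc}) does not depend on the metric, and it suffices to check it for
$|\xi|=1$. For $a,b\in\C^n$ we write $a\cdot b=\sum a_jb_j$ and $a^2=a\cdot a$. Real tangent
vectors of $\C^n$ are identified with elements of $\C^n$. For a real function $\psi$ we put
$\psi_z=(\partial\psi/\partial z_j)_j$ and
$\cH\psi(Y)=\sum\psi_{z_j\bar z_k}Y_j\overline{Y}_k$, so that $Y\psi=2\re(\psi_z\cdot Y)$.

We take $p_0=0$ and choose complex linear coordinates $w=x+iy$,
$y=(y',y'')\in\R^m\times\R^d$, in which $M$ is a graph
\[
y''=h(x,y'),\qquad h(0)=0,\quad dh(0)=0 .
\]
Let $\rho_j=y_j''-h_j(x,y')$, and consider the conormal bundle
\[
N=\{(w,\eta)\in M\times\C^n:\re(\eta\cdot T)=0\mbox{ for all }T\in T_wM\}.
\]
Each such $\eta$ equals $\rho_w(w)$ for a unique real linear combination $\rho$ of the
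$\rho_j$. We identify $N$ with $H^0M$ by $\xi=\frac12\im(\eta\cdot dw)|_{T_wM}$. Cartan's
formula $\xi([JX,X])=d\xi(X,JX)$, applied to $\frac12\im\partial\rho$, gives
\begin{equation}\label{levi}
\cL_\xi(X)=\cH\rho(X),\qquad X\in H_wM .
\end{equation}
Since $T_0M=\C^m\times\R^d$ and the fiber of $N$ over $0$ is $\{0\}\times i\R^d$, the map
$(w,\eta)\mapsto z=w-\eta$ is a local diffeomorphism from $N$ to $\C^n$ at $(0,0)$. Through
it {\it we identify a small ball $\Omega\subset\C^n$ centered at $0$ with a neighborhood in
$H^0M$ of the zero covector at $0$}. Thus $w$, $\eta$, $\xi$, $L_\xi$ become smooth
functions of $z\in\Omega$. We always take $\Omega$ so small that they are smooth near
$\overline\Omega$ and that $|\xi|\leq1$.

Put $Q(z,w)=-\re(z-w)^2$. By the definition of $N$, the point $w(z)$ is critical for
$Q(z,\cdot)|_M$. We define the {\it weight} $\Phi$ as the critical value, and obtain
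\begin{equation}\label{weight}
\Phi(z)=Q(z,w(z)),\qquad \Phi_z(z)=\eta(z).
\end{equation}

For a vector field $X$ on $M$ let $\sigma_X(\xi)=\xi(X)$, and let $\hat X$ be the vector
field on $T^*M$ whose flow is $\xi\mapsto\xi\circ(de^{tX})^{-1}$. If $\alpha$ is the
tautological one-form of $T^*M$, then
\begin{equation}\label{lift}
\hat X\sigma_W=\sigma_{[X,W]},\qquad d\alpha(\hat X,\cdot)=-d\sigma_X .
\end{equation}

Let $\cA$ be a finite set of CR vector fields defined near $p_0$. For a word
$I=(X_1,\ldots,X_k)$ in $\cA$ and $t\in\R^k$ we set
$\Psi_{I,t}=e^{t_kX_k}\circ\cdots\circ e^{t_1X_1}$ and $|t|_1=\sum|t_j|$. For small
$\epsilon>0$, let $E_\epsilon(\cA)\subset T_{p_0}M$ be the span of the spaces
\[
(d\Psi_{I,t})^{-1}H_{\Psi_{I,t}(p_0)}M,\qquad I\mbox{ arbitrary},\quad |t|_1<\epsilon .
\]
The next lemma is a local form of an argument of Sussmann \cite{Su}.

\begin{lemma}\label{orbit}
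If $\cA$ is a local frame of $HM$ and $M$ is minimal at $p_0$, then
$E_\epsilon(\cA)=T_{p_0}M$ for all small $\epsilon>0$.
\end{lemma}

{\bf Proof:}
Let $r(\epsilon)$ be the largest rank attained by the maps $t\mapsto\Psi_{I,t}(p_0)$ on
$|t|_1<\epsilon$. Being nondecreasing and integer valued, $r(\epsilon)$ equals a constant
$r$ for $\epsilon\leq\epsilon_0$. Given $\epsilon<\epsilon_0/3$, choose $I$ and $t^0$ with
$|t^0|_1<\epsilon$ at which the rank is $r$. The map
$\gamma(t)=\Psi_{I,t^0}^{-1}\Psi_{I,t}(p_0)$ has constant rank $r$ near $t^0$, so it
parametrizes an $r$-dimensional submanifold $S\ni p_0$. For $X\in\cA$, the map
$(t,s)\mapsto e^{sX}\gamma(t)$ arises by freezing some variables in a longer word of total
time less than $\epsilon_0$. Its rank is therefore at most $r$, which means that $X$ is
tangent to $S$. By minimality $r=\dim M$. Finally
$\partial_j\gamma(t^0)=(d\Psi_j)^{-1}X_j(\Psi_j(p_0))$, where $\Psi_j$ is the composition
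of the first $j$ flows in $\Psi_{I,t^0}$. These vectors belong to $E_\epsilon(\cA)$ and
span $T_{p_0}M$. $\Box$

We call a CR vector field $X$ {\it balanced} near $p_0$ if, for some Osgood modulus
$\omega$,
\begin{equation}\label{bal}
\cL_\xi(X)\leq C\,\omega(\lambda_-(\xi))
\end{equation}
for all $\xi\in H^0M$, $|\xi|\leq1$, over a neighborhood of $p_0$. We shall deduce Theorem
\ref{main} from the following statement, in which concavity is required in some directions
only.

\begin{theorem}\label{gen}
Let $M$ be a smooth generic CR manifold in $\C^n$ and $\cA$ a finite set of CR vector
fields which are balanced near $p_0$. If $E_\epsilon(\cA)=T_{p_0}M$ for all small
$\epsilon>0$, then $M$ has the extension property at $p_0$.
\end{theorem}

Under the hypothesis of Theorem \ref{main} every CR vector field is balanced. If $M$ is
minimal at $p_0$, extension follows from Lemma \ref{orbit} and Theorem \ref{gen}. If $M$ is
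not minimal at $p_0$, then by \cite{BR2} some smooth CR function near $p_0$ extends to no
wedge with edge $M$ at $p_0$, and so to no full neighborhood. Thus Theorem \ref{gen}
implies Theorem \ref{main}.

Let us compare Theorem \ref{gen} with \cite{AHNP2} and \cite{NP1}. There one considers the
CR vector fields $X$ for which there are CR vector fields $X_1',\ldots,X_r'$ with
\begin{equation}\label{theta}
[JX,X]+\sum[JX_j',X_j']\equiv0\ \mbox{ mod }HM .
\end{equation}
One requires that $T_{p_0}M$ be spanned by the brackets
$[X_1,[X_2,\ldots,[X_k,W]\ldots]]$, $k\geq0$, where the $X_i$ are of this type and $W$ is
any CR vector field. Now (\ref{theta}) gives
$\cL_\xi(X)=-\sum\cL_\xi(X_j')\leq C\lambda_-(\xi)$, so $X$ is balanced. The brackets in
question are derivatives at $t=0$ of $(\Psi_{I,t}^*W)(p_0)$, and so lie in
$E_\epsilon(\cA)$ for a suitable finite $\cA$. Hence that criterion is a special case of
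Theorem \ref{gen}.

\section{Proof plan for Theorem \ref{gen}}

In this section we derive Theorem \ref{gen} from two propositions, whose proofs are given
in Section 4. Neither of them involves any concavity. The first converts the failure of
extension into a statement about the weight.

\begin{proposition}\label{fbi}
Assume that $M$ does not have the extension property at $0$. Then on every sufficiently
small ball $\Omega$ centered at $0$ there is a plurisubharmonic function $\phi$ with
$0\leq\phi\leq\Phi$, such that the contact set $F=\{\phi=\Phi\}$ contains a point $z_0$
which corresponds to a nonzero covector $\xi_0\in H^0_0M$.
\end{proposition}

The second relates the complex Hessian of the weight to the Levi forms of $M$.

\begin{proposition}\label{hess}
There are complex linear maps $\Lambda:H_{w(z)}M\rightarrow\C^n$, depending smoothly on
$z$ near $\overline\Omega$, with the following properties:
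\begin{itemize}
\item[{\bf (a)}] $\cH\Phi(\Lambda X)=\cL_\xi(X)+\cH\Phi(\overline{L_\xi X})$ for all
$X\in H_{w(z)}M$.
\item[{\bf (b)}] If $X$ is a CR vector field and $\Lambda X$ is viewed as a real vector
field on $\Omega\subset T^*M$, then $|\Lambda X-\hat X|\leq C|L_\xi X|$.
\end{itemize}
\end{proposition}

Fix $C_0$ with $\cH\Phi(Y)\leq C_0|Y|^2$ on $\Omega$. Since $L_\xi$ vanishes at $z=0$, we
may shrink $\Omega$ so that $C_0\|L_\xi\|\leq1/2$. By {\bf (a)}, the form
$\cH\Phi(\Lambda X)$ is bounded above by the hermitian form of $L_\xi+C_0L_\xi^2$. Looking
at eigenvalues, we find
\begin{align}
\cH\Phi(\Lambda X)&\leq\tfrac32\big(\cL_\xi(X)+\lambda_-(\xi)|X|^2\big)
&&\mbox{for all }X,\label{up}\\
\cH\Phi(\Lambda X)&\leq-\tfrac12\lambda_-(\xi)|X|^2
&&\mbox{if }L_\xi X=-\lambda_-(\xi)X.\label{down}
\end{align}

Suppose now that the extension property fails at $0$. Take $\Omega$ so small that
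(\ref{bal}) holds on it for every $X\in\cA$, and let $\phi$, $F$, $z_0$, $\xi_0$ be as in
Proposition \ref{fbi}. The function $v=\Phi-\phi$ is nonnegative, bounded and lower
semicontinuous, so $F=\{v=0\}$ is closed in $\Omega$.

{\bf Step 1:} {\it Test functions for $v$.}

\begin{lemma}\label{test}
Let $\psi$ be a real ${\cal C}^2$ function such that $v-\psi$ has a local minimum at
$z\in\Omega$. Assume that $\cH\psi(Y)\geq-\beta|Y|^2$ at $z$ for all $Y$, where
$0\leq\beta\leq1$. Then at $z$ we have $\cH\Phi\geq\cH\psi$ and $\lambda_-\leq C\beta$. If
$X$ is a CR vector field satisfying (\ref{bal}) for some modulus $\omega$, Osgood or not,
then also
\[
\cH\psi(\Lambda X)\leq C\,\omega(\beta).
\]
The constants do not depend on $\psi$, $\beta$ and $z$.
\end{lemma}

{\bf Proof:}
Up to an additive constant, $\Phi-\psi$ lies above $\phi$ near $z$ and equals $\phi$ at
$z$. It therefore inherits the submean value inequality at $z$ on each complex line, and
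$\cH(\Phi-\psi)\geq0$ at $z$. Now (\ref{down}) gives $\lambda_-\leq C\beta$. The last claim
follows from (\ref{up}), (\ref{bal}) and (\ref{mod}). $\Box$

Taking $\psi=0$, we see that $\cL_\xi\geq0$ on $F$. For $X\in\cA$, (\ref{bal}) then gives
$\cL_\xi(X)=0$, hence $L_\xi X=0$, on $F$. By Proposition \ref{hess} {\bf (b)},
\begin{equation}\label{onF}
\Lambda X=\hat X\ \mbox{ on }F,\qquad X\in\cA .
\end{equation}

{\bf Step 2:} {\it For $X\in\cA$, the set $F$ is invariant under the local flow of
$\Lambda X$.}
We use Bony's theorem \cite[Th\'eor\`eme 2.1]{B}: a relatively closed set $F\subset\Omega$
is invariant under the local flow of a Lipschitz vector field $Y$, provided $Y(z_1)$ is
tangent to $\partial B$ whenever $B\subset\subset\Omega$ is a ball with
$\overline B\cap F=\{z_1\}$ and $z_1\in\partial B$.

Let $B=\{s>0\}$ be such a ball, where $s(z)=R^2-|z-a|^2$, and suppose that $Y=\Lambda X$ is
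not tangent to $\partial B$ at $z_1$. Then $|s_z\cdot Y|\geq c_0>0$ on a small closed ball
$B_0\subset\Omega\backslash\{a\}$ centered at $z_1$. On the compact set
$\partial B_0\cap\{s\geq0\}$ the function $v$ is positive, so it has there a lower bound
$\nu>0$. Fix $0<\epsilon\leq1$ with $\epsilon R^2<\nu$. Let $\omega$ be the Osgood modulus
belonging to $X$. For $A>0$ define $\gamma(t)$, $t\leq R^2$, by
\[
\int_{\gamma(t)}^\epsilon\frac{du}{\omega(u)}=A\,(R^2-t).
\]
This is where Osgood's condition enters: however large $A$ is, $\gamma$ is well defined,
and
\[
0<\gamma\leq\epsilon,\qquad\gamma'=A\,\omega(\gamma).
\]
Put $\psi(z)=\int_0^{s(z)}\gamma(t)\,dt$. Then $\psi<0$ where $s<0$, and $\psi<\nu$
everywhere. Hence $v-\psi>0$ on $\partial B_0$, whereas $v-\psi=0$ at $z_1$. So $v-\psi$
attains its minimum over $B_0$ at an interior point $z_2$. With $\beta=\gamma(s(z_2))>0$ we
have at $z_2$
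\[
\cH\psi(Z)=A\,\omega(\beta)\,|s_z\cdot Z|^2-\beta|Z|^2,\qquad Z\in\C^n .
\]
Lemma \ref{test} yields $c_0^2A\,\omega(\beta)-C\beta\leq C\omega(\beta)$. By (\ref{mod})
this implies $c_0^2A\leq C$ with $C$ independent of $A$, which is absurd for large $A$. So
Bony's theorem applies.

{\bf Step 3:} {\it Conclusion.}
The fields $\Lambda X$, $X\in\cA$, are bounded. Hence for small $\epsilon$ all their broken
integral curves which start at $z_0$ and have total time less than $\epsilon$ stay in
$\Omega$. By Step 2 they stay in $F$, and by (\ref{onF}) they are broken integral curves of
the fields $\hat X$. Consequently
\[
\xi_0\circ(d\Psi_{I,t})^{-1}\in F\subset H^0M\qquad\mbox{for all }I\mbox{ and }|t|_1<\epsilon .
\]
This says that $\xi_0$ annihilates $E_\epsilon(\cA)=T_0M$, contrary to $\xi_0\neq0$.
Theorem \ref{gen} is thereby reduced to Propositions \ref{fbi} and \ref{hess}.

\section{The FBI transform and its weight}

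We need the approximation and representation theorems of Baouendi and Treves (\cite{BT},
\cite[Chapter II]{T}; see also \cite[Section 4]{NP1}), in the following form. Each
neighborhood $U$ of $0$ in $M$ contains a compact neighborhood $K$ such that every CR
distribution on $U$ can be written on the interior of $K$ as $\Delta_M^jg$ for some
$j\geq0$, where $g$ is a uniform limit on $K$ of holomorphic polynomials. Here $\Delta_M$
is a differential operator on $M$ which acts on restrictions of holomorphic functions as
$\sum\partial^2/\partial w_l^2$. We write $\|f\|_K=\sup_K|f|$.

{\bf Proof of Proposition \ref{fbi}:}
Let $U$ be a neighborhood for which the extension property fails, and take $K$ as above.
Suppose that on some ball $V$ centered at $0$ we had
\begin{equation}\label{est}
\sup_V|f|\leq C\|f\|_K\quad\mbox{for all holomorphic polynomials }f .
\end{equation}
We may shrink $V$ so that $M\cap V$ lies in the interior of $K$. Then every $g$ as above,
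and hence every CR distribution on $U$, would extend holomorphically to $V$, and uniquely
so because $M$ is generic. Thus (\ref{est}) holds for no $V$.

{\it The transform.} Write $w[x,y']=x+i(y',h(x,y'))\in M$. We have
\[
Q(z,w[x,y'])=-|\re z-x|^2+|\im z-(y',h(x,y'))|^2 .
\]
Fix $r>0$ so small that, for $|z|,|x|,|y'|\leq r$, this function is strictly concave in $x$
and strictly convex in $y'$, and moreover $w[x,y']\in K$ and $|h(x,y')|\leq r/10$. Write
$w(z)=w[x(z),y'(z)]$. Let $\Omega$ be any ball centered at $0$ on which
$|z|,|w(z)|\leq r/20$. Then $|\Phi|\leq r^2/100$ on $\Omega$. For polynomials $f$ and
$\tau>0$ define the entire functions
\[
T_\tau f(z)=\int_\Gamma e^{-\tau(z-w)^2}f(w)\,dw_1\wedge\cdots\wedge dw_n,
\qquad\Gamma=\{w[x,0]:|x|\leq r\}.
\]
The integrand is a closed form, so we may deform $\Gamma$ keeping its boundary fixed. Let
$\chi(x)$ be a smooth function with values in $[0,1]$, equal to $1$ for $|x|\leq r/2$ and
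to $0$ near $|x|=r$. For $z\in\Omega$ we use the two chains
\[
x\mapsto w[x,\chi(x)y'(z)],\qquad
x\mapsto x+i\big(\chi(x)\im z+(1-\chi(x))(0,h(x,0))\big).
\]
On both of them, $|x|\geq r/2$ implies $|\re(z-w)|\geq9r/20$ and $|\im(z-w)|\leq r/5$, and
so $Q(z,w)\leq-r^2/10<\Phi(z)$. The first chain lies in $K$. On its part $|x|\leq r/2$ we
have $Q(z,w)\leq\Phi(z)$, since $x(z)$ is a critical point of the concave function
$Q(z,w[\,\cdot\,,y'(z)])$. Therefore
\begin{equation}\label{bound}
|T_\tau f(z)|\leq C_1e^{\tau\Phi(z)}\|f\|_K,\qquad z\in\Omega ,
\end{equation}
with a constant $C_1\geq1$. On the part $|x|\leq r/2$ of the second chain the kernel is the
real Gaussian $e^{-\tau|\re z-x|^2}$. Hence, for each fixed $f$,
\begin{equation}\label{conv}
(\tau/\pi)^{n/2}\,T_\tau f\rightarrow f\quad\mbox{uniformly on }\Omega
\mbox{ as }\tau\rightarrow\infty .
\end{equation}

{\it The minorant.} For $j\geq1$ let $\phi_j$ be the upper semicontinuous regularization of
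\[
\sup\{\tau^{-1}\log|T_\tau f|:\tau\geq j,\ \|f\|_K\leq1\}.
\]
These functions are plurisubharmonic on $\Omega$ and decrease with $j$. By (\ref{bound}),
and by (\ref{conv}) with $f=1$, we have $0\leq\phi_j\leq\Phi+j^{-1}\log C_1$. So
$\phi=\lim\phi_j$ is plurisubharmonic and $0\leq\phi\leq\Phi$.

{\it Inversion.} Fix $\delta>0$ smaller than the radius of $\Omega$, and let
$\Sigma=\{is:s\in\R^n,\ |s|=\delta\}$. We claim that $\phi\geq\delta^2$ at some point of
$\Sigma$. Otherwise the increasing open sets $\{\phi_j<\delta^2-1/j\}$ cover $\Sigma$, and
one of them contains $\Sigma$. On this neighborhood of $\Sigma$,
\begin{equation}\label{decay}
|T_\tau f|\leq e^{\tau(\delta^2-1/j)}\|f\|_K\qquad\mbox{for all }f\mbox{ and all }\tau\geq j .
\end{equation}
For small $a\in\C^n$, and for $s\in\R^n$, $t>0$, put
\[
u(s,t)=(4\pi t)^{-n/2}\,T_{1/(4t)}f(a+is),\qquad G(s,t)=(4\pi t)^{-n/2}e^{-|s|^2/(4t)} .
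\]
Differentiation under the integral sign gives $\partial_tu=-\Delta_su$, while
$\partial_tG=\Delta_sG$. By Green's formula, $I(t)=\int_{|s|<\delta}uG\,ds$ satisfies
\[
I'(t)=\int_{|s|=\delta}\big(u\,\partial_\nu G-G\,\partial_\nu u\big)\,dS .
\]
From (\ref{decay}) and Cauchy's inequalities we get
\[
|I'(t)|\leq Ct^{-n-1}e^{-1/(4jt)}\|f\|_K,\qquad 0<t\leq t_0=1/(4j),
\]
uniformly for $a$ near $0$. By (\ref{bound}) we have $|I(t_0)|\leq C\|f\|_K$, and by
(\ref{conv}) $I(t)\rightarrow f(a)$ as $t\rightarrow0$. Integrating, we obtain (\ref{est}).
This contradiction proves the claim.

{\it The contact point.} Let $z_0\in\Sigma$ satisfy $\phi(z_0)\geq\delta^2$. As $h(0)=0$,
$dh(0)=0$ and $\re z_0=0$, the function $Q(z_0,w[\,\cdot\,,0])$ is critical at $x=0$, with
value $\delta^2$. Convexity in $y'$ and concavity in $x$ give
\[
\delta^2\leq\phi(z_0)\leq\Phi(z_0)\leq Q(z_0,w[x(z_0),0])\leq Q(z_0,w[0,0])=\delta^2 .
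\]
So equality holds throughout. Thus $z_0\in F$, and by strict convexity and concavity
$w(z_0)=0$. Finally $\eta(z_0)=-z_0\neq0$. $\Box$

{\bf Proof of Proposition \ref{hess}:}
Let $(w,\eta)\in N$, with $\eta=\rho_w(w)$, and let $A=(\rho_{w_k w_l})$,
$B=(\rho_{w_k\bar w_l})$. For $X\in H_wM$ and $\dot t\in\R^d$, the vector
\[
\dot w=X,\qquad\dot\eta=AX+B\overline X+\sum\dot t_j\,(\rho_j)_w
\]
is tangent to $N$. Write $L=L_\xi$. Polarizing (\ref{levi}), we get
$X'\cdot B\overline X=X'\cdot\overline{LX}$ for all $X'\in H_wM$. Since $H_wM$ is defined
by the independent equations $(\rho_j)_w\cdot X'=0$, it follows that
\[
B\overline X=\overline{LX}+\sum c_j(X)\,(\rho_j)_w
\]
with uniquely determined conjugate linear forms $c_j$. Define the complex linear map
\[
\Lambda X=X-AX+\sum\overline{c_j(X)}\,(\rho_j)_w ,
\]
and let $\tilde X$ be the tangent vector to $N$ obtained by choosing
$\dot t_j=-2\re c_j(X)$. Its components are
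\[
\dot\eta=X-\Lambda X+\overline{LX},\qquad\dot z=\Lambda X-\overline{LX}.
\]
Put $S=(\Phi_{z_kz_l})$ and $P=(\Phi_{z_k\bar z_l})$. Differentiating the identity
$\Phi_z=\eta$ of (\ref{weight}) along $\tilde X$ gives
$S\dot z+P\overline{\dot z}=\dot\eta$. We separate the parts which are linear and conjugate
linear in $X$, and find
\begin{equation}\label{split}
(1+S)\Lambda X=X+PLX,\qquad P\,\overline{\Lambda X}=(1+S)\overline{LX}.
\end{equation}
Since $S$ is symmetric,
\[
\cH\Phi(\Lambda X)=\Lambda X\cdot(1+S)\overline{LX}=(X+PLX)\cdot\overline{LX}
=\cL_\xi(X)+\cH\Phi(\overline{LX}).
\]
This is {\bf (a)}.

On $H^0M$ the tautological form is $\alpha=\frac12\im(\eta\cdot dw)$, and
$\eta\cdot dw=\partial\Phi+\frac12d(\eta^2)$. Hence
$d\alpha=\frac i2\partial\bar\partial\Phi$ on $\Omega$. By (\ref{split}) we have
$|P\overline{\dot z}|\leq C|LX|$. So the restriction of $d\alpha(\tilde X,\cdot)$ to
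$T(H^0M)$ has norm at most $C|LX|$. The restriction of $d\alpha(\hat X,\cdot)$ to $T(H^0M)$
is zero, by (\ref{lift}) and because $\sigma_X$ vanishes on $H^0M$. Both $\tilde X$ and
$\hat X$ are mapped to $X$ by the projection $\pi:T^*M\rightarrow M$. Their difference is
therefore a vertical vector, that is, a covector $\zeta\in T_w^*M$, and
$d\alpha(\zeta,T)=\zeta(\pi_*T)$. As $\pi:H^0M\rightarrow M$ is a submersion, we conclude
that $|\tilde X-\hat X|\leq C|LX|$. Since also $|\Lambda X-\tilde X|\leq C|LX|$, this
proves {\bf (b)}. $\Box$

Theorems \ref{gen} and \ref{main} are now proved.

\section{Manifolds of finite kind}

Here we prove Theorem \ref{kind}. Suppose that extension fails, and let $\phi$, $v$, $z_0$,
$\xi_0$ be as in Section 3. In both cases we shall show that $\xi_0$ annihilates $G_{k,0}$,
which is a contradiction. We shall use the fact that, by polarization, the bracket of two
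CR vector fields is modulo $HM$ a real linear combination of fields of the form $[JX,X]$.

{\bf Proof of Theorem \ref{kind} (a):}
By Lemma \ref{test} with $\psi=0$, we have $\cH\Phi\geq0$ at $z_0$ and
$\cL_{\xi_0}\geq0$. Trace pseudoconcavity at $0$ forces $L_{\xi_0}=0$, so $\xi_0$
annihilates $G_{2,0}$. By Proposition \ref{hess} {\bf (a)}, the semidefinite form $\cH\Phi$
at $z_0$ vanishes on the complex subspace $Z=\Lambda(H_0M)$, which therefore lies in its
kernel. In particular
\[
\Phi(z_0+Y)=\re q(Y)+\Phi_3(Y)+O(|Y|^4),\qquad Y\in Z,
\]
with a holomorphic polynomial $q$ of degree at most $2$ and a real homogeneous cubic
$\Phi_3$. On the unit ball $B$ of $Z$, the functions
$\phi_r(Y)=r^{-3}(\phi(z_0+rY)-\re q(rY))$ are plurisubharmonic, vanish at $0$ and satisfy
$\phi_r\leq\Phi_3+Cr$. As $\int_B\phi_r\geq0=\int_B\Phi_3$, they converge to $\Phi_3$ in
$L^1(B)$ when $r\rightarrow0$. So $\Phi_3$ is plurisubharmonic. Its complex Hessian is an
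odd function of the point, and hence vanishes identically.

Let $X,X'$ be CR vector fields. We differentiate the identity of Proposition \ref{hess}
{\bf (a)} at $z_0$ in the direction $\Lambda X'=\hat X'$. The derivative of the left side
is zero, because $\Phi_3$ is pluriharmonic and $Z$ lies in the kernel of $\cH\Phi$. The
last term is quadratic in $L_\xi X$, so its derivative is zero too. Since
$\cL_\xi(X)=\sigma_{[JX,X]}(\xi)$, formula (\ref{lift}) gives $\xi_0([X',[JX,X]])=0$. These
brackets span $G_{3,0}$ modulo $G_{2,0}$. $\Box$

For part {\bf (b)} we replace Step 2 of Section 3 by a quantitative version.

\begin{lemma}\label{iter}
Let $M$ be $t^\theta$-pseudoconcave near $0$, with $\Omega$ so small that (\ref{conc})
holds on it. Let $N\geq1$ satisfy $(3N-3)(1-\theta)<1$. If $f$ is a smooth real function
with $v\geq c|f|^N$ near $z_0$, and $Y=\Lambda X$ for a CR vector field $X$, then
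$v\geq c'|Yf|^{3N}$ near $z_0$ for some $c'>0$.
\end{lemma}

{\bf Proof:}
Let $B$ be a closed ball centered at $z_0$ on which $v\geq c|f|^N$, and let $z_*$ lie in
the concentric ball of half the radius. Put $\mu=\min(|Yf(z_*)|,\mu_0)$, where $\mu_0>0$ is
small and independent of $z_*$. As $Yf$ is bounded on $B$, it suffices to show that
$v(z_*)\geq\epsilon$, where $\epsilon=c\mu^{3N}/9$. This is clear if $\mu=0$ or
$|f(z_*)|\geq\mu^3$. Otherwise set
\[
s(z)=1+\frac{f(z)-f(z_*)-|z-z_*|^2}{\mu^3},\qquad
D=\{z\in B:s\geq0,\ f\leq f(z_*)+2\mu^3\}.
\]
On $D$ we have $0\leq s\leq3$ and $|z-z_*|^2\leq3\mu^3$. For small $\mu_0$ it follows that
$D$ lies in the interior of $B$, and that on $D$
\[
|s_z\cdot Y|\geq\tfrac12|Ys|\geq\tfrac14\mu^{-2},\qquad\|\cH s\|\leq C\mu^{-3}.
\]
At a boundary point of $D$ either $s=0$, or $f\geq\mu^3$ and then $v\geq9\epsilon$. Thus
$\psi=\epsilon s^2$ satisfies $\psi\leq v$ on $\partial D$.

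If $v(z_*)<\epsilon=\psi(z_*)$, then $v-\psi$ has a local minimum in the interior of $D$.
Since $\cH\psi(Z)=2\epsilon|s_z\cdot Z|^2+2\epsilon s\,\cH s(Z)$, Lemma \ref{test} applies
there with $\beta=C\epsilon\mu^{-3}$; we may assume $\beta\leq1$ by decreasing $c$. It gives
\[
\tfrac18\epsilon\mu^{-4}-C\epsilon\mu^{-3}\leq C(\epsilon\mu^{-3})^\theta ,
\]
and so $\mu^{3N-4}\leq C\mu^{(3N-3)\theta}$ for small $\mu_0$. But $(3N-3)\theta>3N-4$, so
this is impossible if $\mu_0$ is small enough. $\Box$

{\bf Proof of Theorem \ref{kind} (b):}
Let $z$ be near $z_0$ with $\lambda_->0$, and let $X$ be a unit eigenvector of $L_\xi$ with
eigenvalue $-\lambda_-$. Apply the submean value inequality for $\phi$ to the circle
$z+re^{it}\Lambda X$. The odd terms in the Taylor expansion of $\Phi$ have mean zero, so
(\ref{down}) gives
\[
\phi(z)\leq\Phi(z)-\tfrac12r^2\lambda_-+Cr^4
\]
for small $r$. Choosing $r^2=c\lambda_-$, we get $v\geq c\lambda_-^2$. As $\theta\geq2/3$,
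condition (\ref{conc}) yields $\|L_\xi\|\leq C\lambda_-^{2/3}$. Hence
\begin{equation}\label{start}
v\geq c\|L_\xi\|^3\quad\mbox{near }z_0 .
\end{equation}

We claim that $v\geq c|\sigma_W|^{3^{j-1}}$ near $z_0$ for each bracket
$W=[X_1,[X_2,\ldots,X_j]\ldots]$ of CR vector fields with $2\leq j\leq k$. For $j=2$ this
follows from (\ref{start}), because then $|\sigma_W|\leq C\|L_\xi\|$. Suppose that it holds
for $W$ of length $j<k$, and put $N=3^{j-1}$. Then $3N\leq3^{k-1}$, so Lemma \ref{iter}
applies to $f=\sigma_W$. Using also (\ref{lift}), Proposition \ref{hess} {\bf (b)},
(\ref{start}) and the boundedness of $v$, we obtain
\[
|\sigma_{[X,W]}|=|\hat X\sigma_W|\leq|(\Lambda X)\sigma_W|+C\|L_\xi\|\leq Cv^{1/(3N)} .
\]
The claim follows by induction. Since $v(z_0)=0$, the covector $\xi_0$ annihilates
$G_{k,0}$. $\Box$

\section{Applications to CR meromorphic functions}

A generic submanifold $M$ of a complex manifold has {\it property E} of \cite{HN2} if every
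germ of a smooth CR function on $M$ is the restriction of a holomorphic germ. Our theorems
supply this property, and with it the known consequences.

\begin{corollary}
Let $M$ be a connected smooth generic submanifold of a complex manifold. Assume that each
point of $M$ is a minimal point satisfying, in local coordinates, the hypotheses of Theorem
\ref{main} or of Theorem \ref{kind}. This holds in particular if $M$ is essentially
pseudoconcave. Then:
\begin{itemize}
\item[{\bf (a)}] CR distributions on $M$ are smooth, and one which vanishes to infinite
order at a point vanishes identically.
\item[{\bf (b)}] CR meromorphic functions on $M$ in the sense of Harvey and Lawson extend
meromorphically to a neighborhood of $M$.
\item[{\bf (c)}] If $M$ is compact, its field of CR meromorphic functions has transcendence
degree at most $m+d$.
\end{itemize}
\end{corollary}

{\bf Proof:}
A holomorphic germ whose restriction to a generic submanifold is flat at the base point is
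zero. Together with the extension property and connectedness, this gives {\bf (a)}.
Statements {\bf (b)} and {\bf (c)} are proved for all manifolds with property E in
\cite[Theorem 6.1]{AHNP1} and \cite{HN2}, respectively. $\Box$

\section{Examples}

All our examples are rigid hypersurfaces
$M_\varphi=\{\im z_3=\varphi(z_1,z_2)\}\subset\C^3$. Their Levi forms at unit covectors are
$\pm\cH\varphi$, up to bounded changes of scale and metric. If $M_\varphi$ is not minimal
at a point, it contains a holomorphic graph $z_3=f(z_1,z_2)$ through that point, and so
$\varphi=\im f$ is pluriharmonic nearby.

If $\varphi\geq0$ near a point $p_0\in M_\varphi$ with $z_3(p_0)=0$, then the extension
property fails at $p_0$. Indeed $\exp(-(-iz_3)^{-1/2})$, with the principal branch of the
root, is then a smooth CR function near $p_0$. It is flat at $p_0$ and its germ is not
zero, so it has no holomorphic extension.

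{\bf Proof of Theorem \ref{sharp}:}
{\bf (b)} The function $\varphi=|z_1|^k(1-|z_2|^2)$ is nonnegative near $0$. Its lowest
order term $|z_1|^k$ is not pluriharmonic, so the kind at $0$ is $k$. We have
\[
\varphi_{z_1\bar z_1}=\tfrac{k^2}4|z_1|^{k-2}(1-|z_2|^2),\qquad
\varphi_{z_2\bar z_2}=-|z_1|^k,\qquad|\varphi_{z_1\bar z_2}|\leq C|z_1|^{k-1}.
\]
Hence $c|z_1|^k\leq\lambda_\pm(\xi)\leq C|z_1|^{k-2}$ for $|\xi|=1$ near $0$, and
$\lambda_+\leq C\lambda_-^{1-2/k}$.

{\bf (a)} We first construct a smooth function $\gamma$ near $0\in\R$ with
\begin{equation}\label{gamma}
\gamma(s)=0\quad(s\leq0),\qquad0<4\gamma(s)\leq\gamma'(s)\leq\omega(\gamma(s))\quad(s>0).
\end{equation}
By the concavity of $\omega$ and the failure of Osgood's condition, the function
\[
b_0(a)=\frac{e^{-a}}{\omega(e^{-a})}+\frac1{a^2}
\]
is decreasing and integrable on $[1,\infty)$. For $a\geq2$ let
$b(a)=\int\chi(t)b_0(a-t)\,dt$, where $\chi\geq0$ is smooth, is supported in $(0,1)$ and
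has integral $1$. Then $b\geq b_0$, and $b$ is smooth, integrable, tends to $0$ at infinity
and has bounded derivatives of all orders. For small $s>0$ define $a(s)$ by
$s=\int_{a(s)}^\infty b$. Then $a(s)\rightarrow\infty$ as $s\rightarrow0$, and
$a'=-1/b(a)$. Since $1/b(a)\leq a^2$, each derivative of $a(s)$ is bounded by a constant
times a power of $a(s)$. Therefore $\gamma(s)=e^{-a(s)}$, extended by zero to $s\leq0$, is
smooth. The identity $\gamma'=\gamma/b(a)$ gives (\ref{gamma}) for small $s$.

Now let $s=1-|z_1|^2-|z_2|^2$, $\varphi=\int_0^s\gamma$ and $p_0=(1,0,0)$. Near $p_0$ the
form $\cH\varphi$ vanishes where $s\leq0$. Where $s>0$, its eigenvalues are $-\gamma$ and
$(1-s)\gamma'-\gamma$, and by (\ref{gamma}) the latter lies between $\gamma$ and
$\omega(\gamma)$. So (\ref{conc}) holds for both signs of $\xi$. The function $\varphi$ is
not pluriharmonic on any neighborhood of $(1,0)$, so $M_\varphi$ is minimal at $p_0$. As
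$\varphi\geq0$ and $z_3(p_0)=0$, the extension property fails. $\Box$

We close with two hypersurfaces to which Theorem \ref{main} applies, although the bracket
criterion of \cite{NP1} does not.

\begin{example}\rm
Let $\varphi=|z_1|^4+|z_2|^4-3|z_1z_2|^2$. The determinant of $\cH\varphi$ is
$16|z_1z_2|^2-12(|z_1|^4+|z_2|^4)$, which is negative off the origin. By homogeneity,
$M_\varphi$ satisfies (\ref{conc}) near $0$ with $\omega(t)=t$. It is of kind $4$ at $0$,
so Theorem \ref{main} applies.

A relation (\ref{theta}) produces a smooth semidefinite hermitian matrix $(A_{jk})$ on
$M_\varphi$ with $\sum A_{jk}\varphi_{z_j\bar z_k}=0$. The quadratic terms at $0$ give
$4A_{11}(0)=3A_{22}(0)$ and $4A_{22}(0)=3A_{11}(0)$. Hence $A(0)=0$, and every $X$
satisfying (\ref{theta}) vanishes at $0$. The bracket of such an $X$ with any vector field
takes its value at $0$ in $H_0M_\varphi$, so the bracket criterion fails.
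\end{example}

\begin{example}\rm
Let $x_j=\re z_j$, $a=x_1^{-4}$ and $b=x_2x_1^{-5}$. Put $\varphi=e^{-a}\cos b$ for $x_1>0$
and $\varphi=0$ for $x_1\leq0$. Then $M_\varphi$ is smooth, and it is minimal and of
infinite kind at $0$. For $T\in\R^2$ set $|T|_*^2=da(T)^2+db(T)^2$. Near $0$, for $x_1>0$,
we have $cx_1^{-4}|T|\leq|T|_*\leq Cx_1^{-6}|T|$, and the second derivatives of $a$ and $b$
are $O(x_1^{-7})$. So the real Hessian of $\varphi$ is
\[
e^{-a}\big((da^2-db^2)\cos b+2\,da\,db\,\sin b+O(x_1)\,|\cdot|_*^2\big).
\]
The main term in the parentheses has eigenvalues $\pm1$ with respect to $|\cdot|_*$. Thus
$ca^2e^{-a}\leq\lambda_\pm(\xi)\leq Ca^3e^{-a}$ for $|\xi|=1$, and
$\lambda_+\leq C\lambda_-\log(1/\lambda_-)$. By Theorem \ref{main}, $M_\varphi$ has the
extension property at $0$. Yet $0$ lies on the boundary of the Levi flat part $\{x_1<0\}$,
where CR hypoellipticity fails. Hence no subelliptic estimate holds on a neighborhood of
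$0$.
\end{example}

\end{document}
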